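# A short proof of subdiffusion in chains with sparse interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck, Huveneers and Olla proved that transport is slower than diffusive in disordered oscillator and fermion chains with sufficiently sparse interactions. We give a short proof of both of their theorems, with a smaller exponent and a larger range of interaction densities. The main idea is to cut each normal mode of a non-interacting block at the end where its amplitude is smaller. The mean square current across this cut is bounded directly by the end-to-end eigenfunction correlator.

## 1. Models and results

Let $(\omega_x)_{x\ge1}$ be i.i.d. with a bounded density and $0<\omega_-\le|\omega_x|\le\omega_+$. Independently, let $(\tau_x)_{x\ge1}$ be i.i.d. in $\{0,1\}$, with $\mathbb P(\tau_x=1)=\mathsf p<1$. Put
$$\lambda=\log\frac1{1-\mathsf p}.$$
We write $\mathbb P,\mathbb E$ for the disorder, and $\langle\cdot\rangle,\operatorname{Var}$ for the equilibrium state at fixed disorder. Both chains live on $\{1,\dots,L\}$.

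**Oscillators.** Fix $\beta,g_0>0$ and $g\ge0$. The Hamiltonian is $H=\sum_{x=1}^L h_x$, where
$$h_x=\frac{p_x^2}2+\frac{\omega_x^2q_x^2}2+\frac{g\tau_xq_x^4}4+\frac{g_0(q_{x+1}-q_x)^2}2,\qquad q_{L+1}=q_L .$$
The state is the Gibbs measure proportional to $e^{-\beta H}$. The spring forces and energy currents are
$$F_x=g_0(q_x-q_{x+1}),\qquad j_x=F_x\,p_{x+1}\qquad(1\le x<L),$$
and $F_0=F_L=0$.

**Fermions.** Fix $\mu,J>0$ and $g\ge0$. With $n_x=c_x^\dagger c_x$, the Hamiltonian is
$$H=\sum_{x=1}^{L-1}\Big(J(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x)+g\tau_xn_xn_{x+1}\Big)+\sum_{x=1}^L\omega_xn_x ,$$
and observables evolve by $\dot X=\mathrm i[H,X]$. The state is proportional to $e^{-\mu\sum_x n_x}$. Here we write $h_x=n_x$ for the transported density. Its current is
$$j_x=\mathrm iJ(c_x^\dagger c_{x+1}-c_{x+1}^\dagger c_x).$$
(The opposite sign is used in [1], which does not affect $C(t)$ below.)

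In both models the state is invariant under the dynamics, and
$$\dot h_x=j_{x-1}-j_x,\qquad j_0=j_L=0. \tag{1}$$
The quantity of interest is
$$C(t)=\limsup_{L\to\infty}\frac1L\Big\langle\Big(\int_0^t\sum_{x=1}^{L-1}j_x(s)\,ds\Big)^2\Big\rangle .$$
Transport is slower than diffusive if $C(t)/t\to0$.

**The localization length.** For an integer interval $B$, let $\mathcal H_B$ be the Anderson matrix of the isolated non-interacting chain on $B$.

- For oscillators, $\mathcal H_B=\operatorname{diag}(\omega_x^2)-g_0\Delta_B$, where $\Delta_B$ is the Neumann Laplacian.
- For fermions, $\mathcal H_B$ has diagonal entries $\omega_x$ and nearest-neighbour entries $J$.

Let $(\psi_k)$ be a real orthonormal eigenbasis of $\mathcal H_B$, with eigenvalues $\nu_k$. As in [1], the parameter $\xi>0$ is specified by the bound
$$\mathbb E\sum_k|\psi_k(x)\psi_k(y)|\le A\,e^{-|x-y|/\xi}\qquad\text{for all $B$ and all }x,y\in B. \tag{2}$$
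Such constants $A,\xi$ exist by Kunz and Souillard [2, Theorem IX.1]. We use (2) only when $x,y$ are the endpoints of $B$.

### What was known

**Theorem** (De Roeck, Huveneers and Olla [1, Theorems 1 and 2]). *In both models, if $\mathsf p<1-e^{-1/(9\xi)}$, then almost surely*
$$C(t)=O\big((\log t)^5\,t^{\gamma}\big),\qquad \gamma=\frac4{1+(3\lambda\xi)^{-1}}<1 .$$

I know of no other proof and no better bound for these models. Related work gives propagation bounds for sparsely perturbed localized spin chains [3, 4], and proves the absence of normal heat conduction in strongly disordered quantum chains coupled to baths [5]. Those results concern other quantities and do not cover the oscillator chain.

### What is new

**Theorem.** *In both models, for every $\mathsf p<1$, there is a deterministic constant $K$ such that almost surely, for all $t\ge2$,*
$$C(t)\le K(\log t)^2\,t^{\gamma_*},\qquad \gamma_*=\frac{4\lambda\xi}{1+\lambda\xi}.$$
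*In particular, transport is slower than diffusive whenever $\mathsf p<1-e^{-1/(3\xi)}$.*

The exponent $\gamma$ is obtained from $\gamma_*$ by replacing $\lambda\xi$ with $3\lambda\xi$. Hence $\gamma_*\le\gamma$, and the theorem contains both theorems of [1].

The main contribution is the proof. We keep the strategy of [1]: use rare insulating blocks as bottlenecks, following the physical picture of [6], and write the total current as a time derivative plus a small remainder. The use of mode energies for this purpose goes back to [7], and moving currents by the conservation law appears in [8]. The three technical parts of [1] are replaced as follows.

| In [1] | Here |
|---|---|
| Two splittings of a block at its midpoint, compared coefficient by coefficient | One exact identity and $\min(r^2,s^2)\le\lvert rs\rvert$ |
| Exponential decay of Gibbs correlations and estimates of multiple sums | The Poincaré inequality, applied to one global observable |
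| Overlapping blocks, tail estimates for their gaps, and a law of large numbers for dependent variables | Disjoint blocks with i.i.d. geometric gaps |

Besides (2), which defines $\xi$, we use the i.i.d. strong law of large numbers and, for oscillators only, the following classical fact.

**Poincaré inequality** (Brascamp and Lieb [9, Theorem 4.1]). *If $\Phi\in C^2(\mathbb R^d)$ and $\operatorname{Hess}\Phi\ge\sigma^{-1}\mathrm{Id}$ with $\sigma>0$, then the probability measure proportional to $e^{-\Phi}$ satisfies*
$$\operatorname{Var}(u)\le\sigma\langle|\nabla u|^2\rangle\quad\text{for every polynomial }u. \tag{3}$$

Below, $K$ denotes constants that depend only on the model parameters and on $A,\xi$. They never depend on $L$, $t$, the block size or the disorder realization. Euclidean norms are written $|\cdot|$, and $\delta_x$ is the unit vector at $x$.

## 2. Proof for oscillators

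### Step 1. Cut each mode at its weaker end

Consider a block $B=[a,b]$ with $1<a\le b<L$. Suppose it is *free*, meaning that $\tau_{a-1}=\dots=\tau_b=0$. Define
$$S=\{k:|\psi_k(b)|<|\psi_k(a)|\},\qquad v=\sum_{k\notin S}\psi_k(a)\psi_k,\qquad w=\sum_{k\in S}\psi_k(b)\psi_k .$$
Since $(\psi_k)$ is an orthonormal basis, we have $\sum_{k\in S}\psi_k(a)\psi_k=\delta_a-v$ and
$$|v|^2+|w|^2=\sum_k\min\big(\psi_k(a)^2,\psi_k(b)^2\big)\le\sum_k|\psi_k(a)\psi_k(b)|=:\varepsilon(B). \tag{4}$$

On $B$, the equations of motion of the full chain are
$$\dot q=p,\qquad \dot p=-\mathcal H_Bq+F_{a-1}\delta_a-F_b\delta_b .$$
The mode energy $e_k=\frac12(\psi_k\cdot p)^2+\frac12\nu_k(\psi_k\cdot q)^2$ therefore satisfies
$$\dot e_k=\big(F_{a-1}\psi_k(a)-F_b\psi_k(b)\big)\,(\psi_k\cdot p) .$$
Sum over $k\in S$ and use $j_{a-1}=F_{a-1}p_a$. This gives the exact identity
$$j_{a-1}=\dot E+f,\qquad E=\sum_{k\in S}e_k,\qquad f=(F_{a-1}v+F_bw)\cdot p . \tag{5}$$

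### Step 2. Move all currents to good blocks

Fix an integer $n\ge2$ and put $\varepsilon_n=2Ae^{-(n-2)/\xi}$. Call $z\in\{n,2n,3n,\dots\}$ *good* if the block $B=[z+1,z+n-1]$ is free and $\varepsilon(B)\le\varepsilon_n$.

This event depends only on the disorder in $[z,z+n-1]$. Different points $z$ are therefore good independently, with a common probability $\theta$. By (2), Markov's inequality and the independence of $\omega$ and $\tau$,
$$\theta\ge\tfrac12e^{-\lambda n}.$$
List the good points as $z_1<z_2<\cdots$, set $z_0=0$, and put $m_i=z_i-z_{i-1}$. The variables $m_i/n$ are i.i.d. geometric on $\{1,2,\dots\}$ with parameter $\theta$.

Let $N$ be the number of good points with $z+n\le L$. For $i\le N$, identity (5) in the corresponding block $B_i$ reads $j_{z_i}=\dot E_i+f_i$. Define the sawtooth function
$$d_x=x-\sum_{i\le N}m_i\mathbf 1_{x>z_i}.$$
By (1) and summation by parts,
$$\frac d{dt}\sum_{x=1}^Ld_xh_x=\sum_{x=1}^{L-1}(d_{x+1}-d_x)j_x=\sum_{x=1}^{L-1}j_x-\sum_{i\le N}m_ij_{z_i}.$$
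Hence
$$\sum_{x=1}^{L-1}j_x=\dot U+R,\qquad U=\sum_{x=1}^Ld_xh_x+\sum_{i\le N}m_iE_i,\qquad R=\sum_{i\le N}m_if_i . \tag{6}$$

### Step 3. Two equilibrium estimates

We claim that
$$\operatorname{Var}(U)\le K\Big(\sum_{x=1}^Ld_x^2+n\sum_{i\le N}m_i^2\Big),\qquad \langle R^2\rangle\le K\varepsilon_n\sum_{i\le N}m_i^2 . \tag{7}$$

The quartic and spring terms of $H$ are convex, so (3) holds with $\sigma^{-1}=\beta\min(1,\omega_-^2)$. Odd moments of $q_x$ vanish by the symmetry $q\mapsto-q$. Applying (3) successively to $q_x$, $q_x^2$ and $q_x^3$ gives
$$\langle q_x^2\rangle\le\sigma,\qquad\langle q_x^4\rangle\le5\sigma^2,\qquad\langle q_x^6\rangle\le45\sigma^3 .$$
In particular $\langle F_x^2\rangle\le K$. The momenta are independent centred Gaussians of variance $1/\beta$, independent of $q$.

*The bound on $U$.* The derivatives of $\sum_y d_yh_y$ with respect to $p_x$ and $q_x$ are
$$d_xp_x\qquad\text{and}\qquad d_x(\omega_x^2q_x+g\tau_xq_x^3+F_x)-d_{x-1}F_{x-1}.$$
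Their mean squares, summed over $x$, are at most $K\sum_xd_x^2$. Next, $0<\nu_k\le\omega_+^2+4g_0$, so Bessel's inequality gives
$$|\nabla E_i|^2=\sum_{k\in S}\big((\psi_k\cdot p)^2+\nu_k^2(\psi_k\cdot q)^2\big)\le K\sum_{x\in B_i}(p_x^2+q_x^2).$$
This has mean at most $Kn$. The gradients $\nabla E_i$ are orthogonal because the blocks are disjoint. Thus (3), applied to $U$, gives the first bound in (7).

*The bound on $R$.* Given $q$, the $f_i$ are linear in disjoint sets of momenta. Hence $\langle f_if_{i'}\rangle=0$ for $i\ne i'$. In each good block, $v\perp w$ and (4) give
$$\langle f^2\rangle=\beta^{-1}\big(\langle F_{a-1}^2\rangle|v|^2+\langle F_b^2\rangle|w|^2\big)\le K\varepsilon_n .$$
This proves the second bound in (7).

### Step 4. Conclusion

Integrate (6) in time. Stationarity and the Cauchy–Schwarz inequality give
$$\Big\langle\Big(\int_0^t\sum_xj_x(s)\,ds\Big)^2\Big\rangle\le8\operatorname{Var}(U)+2t^2\langle R^2\rangle. \tag{8}$$

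For $i\le N$ we have $0<d_x\le m_i$ on $(z_{i-1},z_i]$. On the remaining interval $(z_N,L]$ we have
$$0<d_x\le L-z_N<m_{N+1}+n\le2m_{N+1}.$$
So $\sum_xd_x^2\le8\sum_{i\le N+1}m_i^3$. Since $n\le m_i$, the estimates (7) bound the right side of (8) by
$$K\sum_{i\le N+1}\big(m_i^3+t^2\varepsilon_nm_i^2\big).$$

Divide by $L\ge\sum_{i\le N}m_i$ and let $L\to\infty$, so that $N\to\infty$. The geometric law satisfies $\mathbb E\,m_1^r\le r!\,M^r$ for integers $r\ge1$, where
$$M=\mathbb E\,m_1=n/\theta\le2ne^{\lambda n}.$$
The strong law of large numbers for $m_i$, $m_i^2$ and $m_i^3$ therefore gives
$$C(t)\le K\,\frac{\mathbb E\,m_1^3+t^2\varepsilon_n\,\mathbb E\,m_1^2}{\mathbb E\,m_1}\le K\big(n^2e^{2\lambda n}+t^2e^{-n/\xi}\,ne^{\lambda n}\big). \tag{9}$$
The exceptional null set does not depend on $t$, and there are countably many $n$. So, almost surely, (9) holds for all $t$ and all $n\ge2$ simultaneously.

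For $t\ge2$, choose
$$n=2+\Big\lfloor\frac{2\log t}{\lambda+1/\xi}\Big\rfloor .$$
Then $t^2e^{-n/\xi}\le e^{\lambda n}$, and (9) gives
$$C(t)\le Kn^2e^{2\lambda n}\le K(\log t)^2\,t^{\gamma_*}.\qquad\blacksquare$$

## 3. Proof for fermions

Steps 2 and 4 apply unchanged, with the time-invariant Hilbert norm $\langle X^\dagger X\rangle^{1/2}$ used in (8). It remains to establish the block identity (5) and the estimates (7).

**The block identity.** For real vectors $\phi,\chi$, write
$$c(\phi)=\sum_x\phi(x)c_x,\qquad I(\phi,\chi)=\mathrm iJ\big(c(\phi)^\dagger c(\chi)-c(\chi)^\dagger c(\phi)\big).$$
The map $I$ is bilinear and antisymmetric, and $j_x=I(\delta_x,\delta_{x+1})$.

No interaction term involves a site of a free block $[a,b]$. Therefore
$$\frac d{dt}c(\psi_k)=-\mathrm i\big(\nu_kc(\psi_k)+J\psi_k(a)c_{a-1}+J\psi_k(b)c_{b+1}\big),$$
and the mode occupation $e_k=c(\psi_k)^\dagger c(\psi_k)$ satisfies
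$$\dot e_k=\psi_k(a)\,I(\delta_{a-1},\psi_k)-\psi_k(b)\,I(\psi_k,\delta_{b+1}).$$
Define $S,v,w$ as in Step 1, so that (4) holds. Summing over $k\in S$ gives
$$j_{a-1}=\dot E+f,\qquad E=\sum_{k\in S}e_k,\qquad f=I(\delta_{a-1},v)+I(w,\delta_{b+1}). \tag{5'}$$

**The equilibrium estimates.** The state is diagonal in the occupation basis, and the $n_x$ are i.i.d. Bernoulli variables with mean $\rho=(1+e^\mu)^{-1}$. For $x\ne y$, the operator $c_x^\dagger c_y$ changes the occupation vector by $\delta_x-\delta_y$, and its squared norm is $\langle n_y(1-n_x)\rangle$. It follows that the operators $c_x^\dagger c_y-\rho\mathbf 1_{x=y}$ are pairwise orthogonal, each with squared norm $\rho(1-\rho)$. Thus, for every Hermitian matrix $T$,
$$\operatorname{Var}\Big(\sum_{x,y}T_{xy}c_x^\dagger c_y\Big)=\rho(1-\rho)\|T\|_2^2,\qquad \|T\|_2^2=\sum_{x,y}|T_{xy}|^2. \tag{10}$$

The matrix of $U$ is $\operatorname{diag}(d_x)+\sum_im_iP_i$. Here the $P_i$ are orthogonal projections of rank less than $n$, supported in the disjoint blocks $B_i$. So (10) gives the first bound in (7).

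The matrix $T_i$ of $f_i$ has zero diagonal, so $\langle R\rangle=0$. It is supported in $[z_i,z_i+n]^2$, and two such squares share at most one point, which lies on the diagonal. The $T_i$ therefore have disjoint supports. Finally, (4) gives
$$\|T_i\|_2^2\le4J^2(|v|+|w|)^2\le8J^2\varepsilon_n .$$
So (10) gives the second bound in (7). $\blacksquare$

**Remark on boundary conventions.** In [1] the fermionic Anderson matrix is also written as $J\Delta+2J+\operatorname{diag}(\omega_x)$. With the Neumann Laplacian, this adds $J$ to the diagonal at each endpoint. The proof also works if $\xi$ is defined using that matrix. In the derivation of (5′), replace $\delta_{a-1}$ by $\delta_{a-1}-\delta_a$ and $\delta_{b+1}$ by $\delta_{b+1}-\delta_b$. The left side remains $j_{a-1}$ because $I(\delta_a,\delta_a)=0$. The only other change is that the constant $8J^2$ becomes $16J^2$.
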